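# The classical limit of Bohmian trajectories after a caustic is random

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figalli, Klein, Markowich and Sparber proved that the Bohmian trajectories of a WKB state converge to the classical ones until the first caustic forms, and in general not afterwards. We determine what they converge to. In every dimension $d\ge2$, on a time interval extending beyond a nondegenerate first caustic, they converge in law to an explicit random process. A particle follows a deterministic velocity field until, at a random time, it is captured by a vortex of the wave function. From then on its velocity is the circumcentre of the three classical velocities. Consequently the Bohmian flow has no deterministic limit along any subsequence. We also determine the limiting velocities, at arbitrary times, in every nonresonant region covered by three rays.

## 1. Introduction

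### 1.1 The problem and previous results

Let $\psi^\varepsilon$ solve
$$i\varepsilon\partial_t\psi^\varepsilon=-\tfrac{\varepsilon^2}{2}\Delta\psi^\varepsilon+V\psi^\varepsilon,\qquad \psi^\varepsilon(0)=A_0e^{iS_0/\varepsilon}\quad\text{on }\mathbb R^d .$$
The potential $V$ is smooth and bounded below, with bounded derivatives of order $\ge2$. The phase $S_0$ is smooth and real, $A_0\in C_c^\infty$, and $\rho_0=|A_0|^2$ has integral 1. With $\rho^\varepsilon=|\psi^\varepsilon|^2$ and $J^\varepsilon=\varepsilon\operatorname{Im}(\overline{\psi^\varepsilon}\nabla\psi^\varepsilon)$, the Bohmian trajectories solve
$$\dot X^\varepsilon=(J^\varepsilon/\rho^\varepsilon)(t,X^\varepsilon),\qquad X^\varepsilon(0,y)=y .$$
We write $X^\varepsilon_t=X^\varepsilon(t,Y)$, where $Y$ has law $\rho_0\,dy$.

Let $(Q,P)(t,y)$ solve $\dot Q=P$, $\dot P=-\nabla V(Q)$ with initial value $(y,\nabla S_0(y))$. A *ray* is a curve $Q(\cdot,y)$ with $y\in\operatorname{supp}A_0$. Caustics form where $\mathcal D=\det\partial_yQ$ vanishes.

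The following is known about the limit $\varepsilon\to0$.

- Figalli, Klein, Markowich and Sparber [12] proved that $X^\varepsilon\to Q$ in measure before the first caustic. After it, they showed that convergence to the classical flow fails in general. They also computed the limiting one-time distribution of position and momentum, the Bohmian measure of [15]. This distribution does not determine the trajectories.
- For semiclassical wave packets, which have no caustics, the limit is classical [8, 16].
- For $d=1$, trajectories cannot cross, so $X^\varepsilon(t,\cdot)$ is the monotone map carrying $\rho_0$ to $\rho^\varepsilon(t)$ (the quantile motion of [4]). It therefore has a deterministic limit at all times.

For $d\ge2$, to our knowledge, neither the existence nor the form of a limit after a generic caustic was known. The case $d=1$ suggests a deterministic flow along the density-weighted mean of the classical velocities. We show that this is false, and we identify the limit.

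### 1.2 The limiting coefficients

A *three-ray region* is an open set $U\subset(0,\infty)\times\mathbb R^d$ in which every point $z=(t,x)$ lies on exactly three rays, with continuous labels $y_j(z)$ at which $A_0\neq0$ and $\mathcal D\ne0$. On $U$ put
$$p_j=P(t,y_j),\qquad \rho_j=\frac{\rho_0(y_j)}{|\mathcal D(t,y_j)|},\qquad \rho=\sum\rho_j,\qquad J=\sum\rho_jp_j .$$
The $p_j$ are distinct, and $\partial_t\rho+\operatorname{div}J=0$.

Throughout, $(m,j,k)$ is a cyclic permutation of $(1,2,3)$. The phase differences $\phi_m=\theta_j-\theta_k$ of three waves range over the two-torus
$$\mathbb T=\{\phi\in(\mathbb R/2\pi\mathbb Z)^3:\phi_1+\phi_2+\phi_3=0\}.$$
We use the coordinates $(\phi_1,\phi_3)$ and the normalized Haar measure $d\phi$. Define
$$n_m=\tfrac12(\rho_j+\rho_k-\rho_m),\qquad \kappa_m=(p_j-p_m)\cdot(p_k-p_m),$$
$$R=\Big|\sum_j\sqrt{\rho_j}\,e^{i\theta_j}\Big|^2,\qquad H=\sum_m\kappa_m\big(n_m\phi_m+\sqrt{\rho_j\rho_k}\,\sin\phi_m\big).$$
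The function $H$ lives on the universal cover. Its Hamiltonian field $B=(B_1,B_3)=(\partial_{\phi_3}H,-\partial_{\phi_1}H)$ lives on $\mathbb T$. We call $z$ *nonresonant* if the two components of $\Omega=\int B\,d\phi$ are linearly independent over $\mathbb Q$.

Let $\mathcal O_z\subset\mathbb T$ be the union of the nonconstant contractible periodic orbits of $B(z,\cdot)$. The *trapped density* and *trapped velocity* are
$$M(z)=\int_{\mathcal O_z}R\,d\phi,\qquad c(z)=\text{the circumcentre of the triangle }p_1p_2p_3 .$$
If the $p_j$ are collinear, then $M=0$ by Lemma 3, and we set $c=0$. Finally, wherever they make sense, let
$$v=\frac{J-Mc}{\rho-M},\qquad \gamma=\partial_tM+\operatorname{div}(Mc),\qquad \lambda=\frac{\gamma}{\rho-M}.\tag{1}$$
All these quantities are computed from classical mechanics alone.

### 1.3 Results

We assume that the first caustic is nondegenerate.

**(H)** There are $T^*>0$ and $y_*$ with $A_0(y_*)\ne0$ such that:

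- distinct rays do not meet during $[0,T^*]$;
- $(T^*,y_*)$ is the only zero of $\mathcal D$ in $[0,T^*]\times\operatorname{supp}A_0$;
- at this point, $\partial_t\mathcal D<0$ and $\nabla_y^2\mathcal D$ is positive definite.

This is the standard generic birth of a caustic, the "pancake" of [1]. For example, let $V=0$, and suppose the lowest eigenvalue of $\nabla^2S_0$ attains a negative global minimum at $y_*$, with $A_0(y_*)\neq0$ and unit eigenvector $\xi$. Then (H) holds if the minimum is unique and nondegenerate and the eigenvalue is simple there. This can always be arranged by adding to $S_0$ an arbitrarily small positive multiple of $\frac14|y-y_*|^4-\frac12(\xi\cdot(y-y_*))^2$.

**Theorem 1.** *Let $d\ge2$ and assume* (H). *There is $T>T^*$ with the following properties. The set $U$ of points with $t<T$ that lie on three rays is a three-ray region. On it, $v$ is $C^1$ and $\lambda$ is continuous, bounded and nonnegative. Set $\lambda=0$ outside $U$.*

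*(a) For each $y\in\operatorname{supp}A_0$ there is a unique continuous path $Z(\cdot,y)$ that follows the ray $Q(\cdot,y)$ until it meets $\overline U$, and afterwards lies in $U$ and solves $\dot Z=v(t,Z)$.*

*(b) As $\varepsilon\to0$, $X^\varepsilon$ converges in law in $C([0,T];\mathbb R^d)$ to the following process $X$. Draw $Y$ with law $\rho_0\,dy$, and then a capture time $\tau$ with*
$$\mathbb P(\tau>t\mid Y)=\exp\Big(-\int_0^t\lambda(t',Z(t',Y))\,dt'\Big).$$
*Then $X_t=Z(t,Y)$ for $t\le\tau$, and $\dot X_t=c(t,X_t)$ for $t>\tau$.*

*(c) For $T^*<t<T$,*
$$\mathbb P(\tau\le t)\asymp(t-T^*)^{9+d/2}.$$
*For a set of $y$ of positive $\rho_0$-measure, the law of $X_t$ given $Y=y$ is an atom at $Z(t,y)$ plus a nonzero atomless part. In particular, there is no sequence $\varepsilon_n\to0$ along which $X^{\varepsilon_n}(t,\cdot)$ converges in $\rho_0$-measure.*

Here $\asymp$ means that the ratio lies between two positive constants. Thus $T^*$ is exactly the time at which the Bohmian flow ceases to have a deterministic limit.

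The second theorem needs neither (H) nor any restriction on time. A *limit process* is a limit in law of $X^\varepsilon$ along a sequence $\varepsilon\to0$.

**Theorem 2.** *Let $U$ be a three-ray region in which almost every point is nonresonant, and let $X$ be any limit process. For a.e. $t$, conditionally on $X_t=x$ with $(t,x)\in U$,*
$$\dot X_t=\begin{cases}c(t,x)&\text{with probability }M/\rho,\\ v(t,x)&\text{with probability }1-M/\rho.\end{cases}$$
*At nonresonant points where the $p_j$ are not collinear and the $\sqrt{\rho_j}$ satisfy the strict triangle inequalities, $0<M<\rho$ and $v\ne c$.*

**Remarks.**

1. The trapped fraction is small near the birth of the caustic, but not in general. For equal $\rho_j$ and an equilateral triangle, $H$ is a multiple of $\prod\sin(\phi_m/2)$, so $M=\rho$. Since regular closed level curves persist, $M/\rho$ is close to 1 for nearby parameters.

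2. For some data Theorem 1 gives the limit for all time. Let $V=0$ and $T^*<T'<T$. By the pseudoconformal transformation, the trajectories for the phase $S_0+|y|^2/(2T')$ are $(1+t/T')X^\varepsilon(t/(1+t/T'),y)$. They converge in law on $[0,\infty)$, and their scattering velocity $X^\varepsilon(T',y)/T'$ has a random limit.

3. We do not identify the full limit law at all times for general data. Later on, particles may be released and recaptured, and four or more rays may overlap.

### 1.4 Method and related work

On the scale $\varepsilon$, a particle sees three plane waves, and its phase $\phi$ moves rapidly along $B$. This flow splits into an ergodic part and islands around the zeros of the wave function. We show that after a nondegenerate first caustic the islands gain mass as they move, so capture is permanent. Conservation of probability then forces the law of the capture time. No analysis of individual separatrix crossings is needed.

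Several ingredients have precedents. The vortex–saddle structure near a moving node appears in studies of Bohmian chaos [10]. The splitting of area-preserving torus flows into islands and an ergodic part goes back to Arnold [2]. Random capture at separatrices and the adiabatic invariant are classical; see [18]. Markov limits for torus flows with an ergodic part were obtained in [5, 6], with added noise or a vanishing-noise regularization. Our averaging lemma is a pathwise form of the two-scale method for transport equations [9]. A different source of randomness in classical limits, rough potentials, is studied in [11]. In our setting the data are smooth and there is no noise.

## 2. Standard facts

**(F1)** [3, 19] For $\rho_0$-a.e. $y$, the Bohmian trajectory exists for all time and avoids the zeros of $\psi^\varepsilon$. The law of $X_t^\varepsilon$ is $\rho^\varepsilon(t,x)\,dx$.

Conservation of energy then gives $\mathbb E|\dot X^\varepsilon_t|^2\le\|\varepsilon\nabla\psi^\varepsilon(t)\|_2^2\le C$. So the laws of $X^\varepsilon$ are tight in $C([0,T];\mathbb R^d)$ for every $T$, and limit processes have $H^1$ paths.

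**(F2)** [14] For each $t$, $\rho^\varepsilon(t)\,dx$ converges weakly to the law of $Q(t,Y)$.

**(F3)** [7, 17] Suppose that $\mathcal D\ne0$ on all rays through a given point. Near that point,
$$\psi^\varepsilon=\sum_j(A_j+\varepsilon A_j')e^{iS_j/\varepsilon}+O(\varepsilon^2),$$
with one term per ray. The error bound is uniform and persists after applying $\varepsilon\nabla$. The coefficients are smooth, $|A_j|^2=\rho_j$, $\nabla S_j=p_j$, and $\partial_tS_j=-\frac12|p_j|^2-V$.

## 3. The flow on the torus

Fix $z$. Put $g_m=n_m+\sqrt{\rho_j\rho_k}\cos\phi_m$. The density and current of the three plane waves are
$$R=2\sum_m g_m,\qquad \mathcal J=\operatorname{Re}\Big(\overline{\textstyle\sum_j\sqrt{\rho_j}e^{i\theta_j}}\ \sum_j p_j\sqrt{\rho_j}e^{i\theta_j}\Big)=\sum_m(p_j+p_k)g_m .\tag{2}$$
Their means over $\mathbb T$ are $\rho$ and $J$. With $B_2=-B_1-B_3$, direct substitution gives
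$$B_m=\kappa_kg_k-\kappa_jg_j=(p_j-p_k)\cdot\Big(\mathcal J-R\,\frac{p_j+p_k}2\Big).\tag{3}$$
In particular, zeros of $R$ are zeros of $B$.

A *first integral* is an $f\in L^\infty(\mathbb T)$ with $\operatorname{div}_\phi(fB)=0$. Equivalently, $f$ is invariant under the flow of $B$.

**Lemma 3.**

*(a) $B$ has at most four zeros.*

*(b) If the $p_j$ are collinear, then $\mathcal O_z=\emptyset$. In all cases $\int_{\mathcal O_z}f(\mathcal J-Rc)\,d\phi=0$ for every first integral $f$.*

*(c) If $z$ is nonresonant, every first integral is a.e. constant on $\mathbb T\setminus\mathcal O_z$. Moreover $M<\rho$, and $v\neq c$ if $M>0$.*

*(d) If the $p_j$ are not collinear and the $\sqrt{\rho_j}$ satisfy the strict triangle inequalities, then $M>0$.*

*Proof.* (a) At a zero, the three numbers $\kappa_mg_m$ have a common value $u$. At most one $\kappa_m$ vanishes, because $\kappa_j+\kappa_k=|p_j-p_k|^2$. If $\kappa_m=0$, then $g_j=g_k=0$, which leaves at most four points.

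Otherwise, the Gram matrix of the three planar vectors $\sqrt{\rho_j}e^{i\theta_j}$ is the matrix $\mathsf G(u)$ with diagonal entries $\rho_j$ and $(j,k)$ entries $u/\kappa_m-n_m$. It is singular and positive semidefinite. The set $\{u:\mathsf G(u)\ge0\}$ is an interval.

Suppose $\mathsf G$ had a null vector $\xi$ at an interior point of this interval. The nonnegative affine function $\xi\cdot\mathsf G\xi$ would vanish on the whole interval, and so would $\det\mathsf G$. But $\det\mathsf G$ is a cubic with leading coefficient $2/(\kappa_1\kappa_2\kappa_3)$. So $u$ is one of at most two endpoints. Each Gram matrix determines $\phi$ up to sign.

(b) The flow preserves $f1_{\mathcal O_z}d\phi$, and $B$ has time average zero on each contractible periodic orbit. Hence
$$\int_{\mathcal O_z}fB\,d\phi=0.\tag{4}$$
By linearity we may assume $f\ge1$. If $\mathcal O_z\ne\emptyset$, consider the point $\int_{\mathcal O_z}f\mathcal J\big/\int_{\mathcal O_z}fR$. By (2) it lies in the affine hull of the $p_j$. By (3) and (4) it is equidistant from them. So they are not collinear, and the point is $c$.

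(c) The form $f\,dH$ is closed and $\int f\,dH\wedge dH=0$. Its cohomology class is therefore $L[dH]$ for some $L\in\mathbb R$. Thus $(f-L)\,dH=dg$, where $g$ is Lipschitz on $\mathbb T$ and constant on orbits.

By the coarea formula and (a), almost every level set of $g$ has finite length and contains no zero of $B$. An orbit in such a set has speed bounded below, so it is periodic. It is contractible, because $\oint dH=0$ along it and the periods $-2\pi\Omega_3$, $2\pi\Omega_1$ of $dH$ are rationally independent. So almost every level set lies in $\mathcal O_z$. The coarea formula now gives $dg=0$, and hence $f=L$, a.e. outside $\mathcal O_z$.

By (4), $\int_{\mathbb T\setminus\mathcal O_z}B=\Omega\ne0$, so $M<\rho$. If $M>0$ and $v=c$, then $J=\rho c$, and (3) gives the contradiction $\Omega=0$.

(d) By Heron's formula, the triangle inequalities say that
$$\sigma^2:=n_1n_2+n_2n_3+n_3n_1>0.$$
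Take $\sigma>0$. We have $\rho_j\rho_k=n_m^2+\sigma^2$ and $\prod(-n_m+i\sigma)=\rho_1\rho_2\rho_3$. So $\sqrt{\rho_j\rho_k}\,e^{i\phi^*_m}=-n_m+i\sigma$ defines a point $\phi^*\in\mathbb T$. For $\phi=\phi^*+\delta$ with $\sum\delta_m=0$,
$$\begin{aligned}H(\phi^*)-H(\phi)&=\sum\kappa_m\big[\sigma(1-\cos\delta_m)-n_m(\delta_m-\sin\delta_m)\big],\\ R(\phi)&=2\sum\big[n_m(1-\cos\delta_m)-\sigma\sin\delta_m\big].\end{aligned}\tag{5}$$
The form $\sum\kappa_m\delta_m^2=|\sum\delta_mp_m|^2$ is positive definite. So the vortex $\phi^*$ is a nondegenerate maximum of $H$, and closed orbits surround it. ∎

## 4. Averaging, and the proof of Theorem 2

Fix $T$, a three-ray region $U\subset(0,T)\times\mathbb R^d$, and a limit process $X$. Write $z_t=(t,X_t)$. For a function $F$ on $U\times\mathbb T$ put
$$[F]_\varepsilon(z)=F(z,\phi^\varepsilon(z)),\qquad \phi^\varepsilon_m=(S_j-S_k)/\varepsilon+\arg(A_j/A_k).$$
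The space-time covectors $dS_j$ are distinct points of a paraboloid, so they are not collinear. Fourier expansion in $\phi$ and the Riemann–Lebesgue lemma give
$$\int[F]_\varepsilon\,dz\to\iint F\,dz\,d\phi\qquad(F\in C_c(U\times\mathbb T)).\tag{6}$$

By (F3), $\rho^\varepsilon=[R+\varepsilon R']_\varepsilon+O(\varepsilon^2)$ and $J^\varepsilon=[\mathcal J+\varepsilon\mathcal J']_\varepsilon+O(\varepsilon^2)$ locally uniformly, with $R'$ and $\mathcal J'$ smooth. Using (3), we get for $F\in C_c^\infty(U\times\mathbb T)$
$$(\rho^\varepsilon\partial_t+J^\varepsilon\cdot\nabla)[F]_\varepsilon=\varepsilon^{-1}[B\cdot\nabla_\phi F]_\varepsilon+[\mathcal LF]_\varepsilon+O(\varepsilon).\tag{7}$$
Here $\mathcal L=R\,\partial_t+\mathcal J\cdot\nabla_x+B'\cdot\nabla_\phi$, for a smooth field $B'$ whose form we never need.

Call $h\in L^1(U\times\mathbb T)$ *centred* if, for a.e. $z$, $\int h(z,\cdot)f\,d\phi=0$ for every first integral $f$ of $B(z,\cdot)$.

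**Lemma 4.** *One can realize $X$ together with random probability measures $\mathsf m_t$ on $\mathbb T$, defined when $z_t\in U$, so that the following hold. Write*
$$\langle F\rangle=\int_{\{t:\,z_t\in U\}}\int_{\mathbb T}F(z_t,\phi)\,\mathsf m_t(d\phi)\,dt .$$

*(a) $\mathbb E\langle F\rangle=\iint FR\,dz\,d\phi$ for Borel $F\ge0$.*

*(b) Almost surely, $\dot X_t=\int(\mathcal J/R)(z_t,\cdot)\,d\mathsf m_t$ for a.e. $t$ with $z_t\in U$.*

*(c) If $h$ is centred, then $\langle h/R\rangle=0$ a.s.*

*(d) If $F\in C_c^\infty$ and $B\cdot\nabla_\phi F=0$, then $\langle\mathcal LF/R\rangle=0$ a.s., and $\iint\mathcal LF\,dz\,d\phi=0$.*

*(e) Almost surely, $\chi_t:=\mathsf m_t(\mathcal O_{z_t})\in\{0,1\}$ for a.e. $t$ with $z_t\in U$.*

*Proof.* The occupation measures $F\mapsto\int[F]_\varepsilon(t,X^\varepsilon_t)\,dt$ on $U\times\mathbb T$ have mass at most $T$. Pass to a subsequence and use Skorokhod's representation. We may then assume that, almost surely, $X^\varepsilon\to X$ uniformly and these measures converge vaguely. Since $\mathbb T$ is compact, the limit projects to the occupation measure of $z_t$ in $U$. So it has the stated form. Part (a) follows from (F1) and (6).

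Let $h\in C_c(U\times\mathbb T)$, and let $h_\varepsilon=[h]_\varepsilon+o(1)$ uniformly, with supports in a fixed compact subset of $U$. Then
$$\int(h_\varepsilon/\rho^\varepsilon)(t,X^\varepsilon_t)\,dt\to\langle h/R\rangle\quad\text{in }L^1(\mathbb P).\tag{8}$$
Indeed, by (F1) the left side has $L^1(\mathbb P)$ norm at most $\|h_\varepsilon\|_{L^1}$, so the $o(1)$ term is negligible. If $h$ vanishes near $\{R=0\}$, then (8) follows by bounded convergence. The general case follows by approximating $h$ in $L^1$, using (6), part (a), and the fact that $\{R=0\}$ is closed and null.

For (b), take $h_\varepsilon=\zeta J^\varepsilon$ with $\zeta\in C_c(U)$, and use that $\dot X^\varepsilon\rightharpoonup\dot X$ in $L^2(\mathbb P\otimes dt)$.

The time derivative of $[F]_\varepsilon(t,X_t^\varepsilon)$ has integral zero. With (7), (8) and (a), this proves (d). After multiplying (7) by $\varepsilon$, it also gives $\langle B\cdot\nabla_\phi F/R\rangle=0$ for every $F\in C_c^\infty$.

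For (c), let $\Xi$ be a bounded random variable. By (a), there is a bounded function $f$ with $\mathbb E[\Xi\langle F\rangle]=\iint fFR$ for all $F$. The preceding identity gives $\iint fB\cdot\nabla_\phi F=0$. So $f(z,\cdot)$ is a first integral for a.e. $z$. Thus $\mathbb E[\Xi\langle h/R\rangle]=\iint fh=0$, and $\Xi$ was arbitrary.

For (e), let $\mathcal O=\{(z,\phi):\phi\in\mathcal O_z\}$. A contractible periodic orbit is a regular level curve of $H$, and $H$ is single-valued near it. So $\mathcal O$ is open. Moreover, each of its points lies in $\{F>0\}$ for some nonnegative $F\in C_c^\infty(\mathcal O)$ with $B\cdot\nabla_\phi F=0$: near the orbit, take a cutoff in $z$ times a cutoff in $H$.

Since $R>0$ on $\mathcal O$, (7) shows that the functions $t\mapsto[F]_\varepsilon(t,X^\varepsilon_t)$ are uniformly Lipschitz. Passing to a uniformly convergent subsequence for each sample, we find $\int F^2d\mathsf m_t=(\int F\,d\mathsf m_t)^2$. So $F(z_t,\cdot)$ is $\mathsf m_t$-a.e. constant for a.e. $t$. Cover $\mathcal O$ by countably many sets $\{F>0\}$. If $\chi_t>0$, one of these constants is positive, and then $\chi_t=1$. ∎

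*Proof of Theorem 2.* We may assume that $U$ is bounded in time. By Lemma 3(b), (c) and the definition of $v$, the function
$$\zeta\,(\mathcal J-Rc\,1_{\mathcal O}-Rv\,1_{\mathcal O^c})$$
is centred for every $\zeta\in C_c(U)$. It is integrable because $M|c|+(\rho-M)|v|\le\int|\mathcal J|\,d\phi$. Lemma 4 gives, for a.e. $t$ and on the event $z_t\in U$,
$$\dot X_t=\chi_t\,c(z_t)+(1-\chi_t)\,v(z_t),\qquad\chi_t\in\{0,1\},\qquad \mathbb P(X_t\in dx,\ \chi_t=1)=M\,dx.\tag{9}$$
The density of $X_t$ in $U$ is $\rho$. The last assertion of the theorem is Lemma 3(c), (d). ∎

## 5. The islands for nearly collinear momenta

Near a newborn caustic the three momenta are almost collinear. We need a description of $\mathcal O_z$ that stays uniform when two of them merge.

Suppose that $p_2-p_1$ and $p_3-p_2$ make an acute angle with sine $\eta$. Define $a$, $b$ and $\nu\in\mathbb R^3$ by
$$a=\frac{|p_2-p_1|}{|p_2-p_1|+|p_3-p_2|},\qquad b=1-a,\qquad (n_1,n_2,n_3)=\rho_2\,(a\nu_1,\ ab\,\nu_2,\ b\nu_3).$$
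Let $\nu^0=(1,0,1)$.

**Lemma 5.** *There is $\eta_0>0$ such that the following holds for $0<a<1$, $0<\eta<\eta_0$ and $|\nu-\nu^0|<\eta_0$. The set $\mathcal O_z\cup\{\pm\phi^*\}$ consists of two open discs, the islands, exchanged by $\phi\mapsto-\phi$. Each is bounded by a homoclinic loop of a nondegenerate saddle and depends smoothly on the parameters. Moreover*
$$M=\rho_2\,(ab)^4\,\eta^9\,\mathcal M(a,\nu,\eta),$$
*where $\mathcal M$ is smooth and positive up to and including $a\in\{0,1\}$ and $\eta=0$.*

*Proof.* By scaling, assume $\rho_2=1$, $|p_2-p_1|=a$ and $|p_3-p_2|=b$. With $\omega=\sqrt{1-\eta^2}$,
$$\kappa_1=a^2+ab\omega,\qquad\kappa_2=-ab\omega,\qquad\kappa_3=b^2+ab\omega,\qquad\sigma^2=ab(\nu_1\nu_3+\nu_2).$$
In (5) put $\delta_1=\sigma b\,\xi_1$ and $\delta_3=\sigma a\,\xi_3$. We use the identities $\sum\sin\delta_m=-4\prod\sin(\delta_m/2)$ and
$$\begin{aligned}\sum\kappa_m(1-\cos\delta_m)={}&a^2(1-\cos\delta_1)+b^2(1-\cos\delta_3)\\&+ab\omega\big[(1-\cos\delta_1)(1-\cos\delta_3)-\sin\delta_1\sin\delta_3\big].\end{aligned}$$
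Each term on the right is divisible by $\sigma^2a^2b^2$. Each $\kappa_mn_m(\delta_m-\sin\delta_m)$ is divisible by $\sigma^3a^2b^2$. Each $n_m(1-\cos\delta_m)$, and also $\sigma\sum\sin\delta_m$, is divisible by $\sigma^2ab$. The quotients are entire and even in $\sigma$, so they are smooth in $(\xi,a,\nu,\eta)$ for $0\le a\le1$. Thus
$$\frac{H(\phi^*)-H}{\sigma^3a^2b^2}=\tfrac12(\xi_1-\xi_3)^2+(1-\omega)\xi_1\xi_3-C_3(\xi)+O(|\xi|^4),\qquad \frac R{\sigma^2ab}=C_2(\xi)+O(|\xi|^3),$$
where $C_i$ is a form of degree $i$. At $(\nu,\eta)=(\nu^0,0)$ we have $C_3=\frac16(b\xi_1^3+a\xi_3^3)$ and $C_2=b\xi_1^2+a\xi_3^2$.

Now put $\xi_3=\eta^2u_1$ and $\xi_1=\eta^2u_1+\eta^3u_2$. The functions
$$\widehat H=\frac{H(\phi^*)-H}{\sigma^3a^2b^2\eta^6},\qquad\widehat R=\frac R{\sigma^2ab\,\eta^4}$$
are smooth in $(u,a,\nu,\eta)$. At $(\nu^0,0)$, for every $a\in[0,1]$, they equal
$$\widehat H=\tfrac12u_2^2+\tfrac12u_1^2-\tfrac16u_1^3,\qquad \widehat R=u_1^2 .$$
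This Hamiltonian has a centre at $0$ and a nondegenerate saddle at $(2,0)$. A homoclinic loop of the saddle bounds a disc filled by the centre and closed orbits.

Apply the Morse lemma with parameters at the two critical points, and the implicit function theorem elsewhere. The picture persists uniformly in $a\in[0,1]$, and the closed disc moves by a smooth family of diffeomorphisms. So the integral of $\widehat R$ over the disc is smooth and positive. Since $d\phi=(2\pi)^{-2}\sigma^2ab\,\eta^5\,du$, the mass of this island is $(ab)^4\eta^9$ times a smooth positive function. The island has diameter $O(\eta^2)$, so it embeds in $\mathbb T$.

Since $H$ is odd and $R$ is even, there is a mirror island of the same mass around the minimum $-\phi^*$. The two saddles are distinct, because the Hessian of $H$ vanishes at the fixed points of $\phi\mapsto-\phi$. By Lemma 3(a), we have found all the zeros of $B$.

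Suppose there were a contractible periodic orbit outside the islands. It would bound a disc in the cover, containing each lifted closed island either entirely or not at all. Each closed island has total index $1-1=0$. But the indices inside a periodic orbit sum to 1. So no such orbit exists. ∎

## 6. The first caustic

Assume (H), and let $z_*=(T^*,Q(T^*,y_*))$. We decrease $T-T^*>0$ finitely many times below. Implicit constants do not depend on $T$.

### 6.1 Coordinates

The points $(t,Q;-\frac12|P|^2-V,P)$ form a Lagrangian submanifold of $T^*\mathbb R^{1+d}$, parametrized by $(t,y)$. Its projection to space-time has Jacobian $\mathcal D$. The projection has corank one at $(T^*,y_*)$, since $d\mathcal D\ne0$ there. Hence the manifold is locally $\{(z,d_z\varphi):\varphi_s=0\}$ for a function $\varphi(z,s)$ with $s\in\mathbb R$ and $d\varphi_s\ne0$ [7]. We identify $\Sigma=\{\varphi_s=0\}$ with a neighbourhood of $(T^*,y_*)$, with base point $(z_*,0)$.

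Since $dt\ne0$ on $\Sigma$, we may assume $\varphi_{sx_1}\ne0$. Then $\Sigma$ is a graph $x_1=x_1(t,s,x')$ with $\partial_sx_1=-\varphi_{ss}/\varphi_{sx_1}$. So $\mathcal D$ is a smooth nonvanishing multiple of $\varphi_{ss}$.

On the curve $\{t=T^*,\,x'=x'_*\}$ in $\Sigma$, (H) says that $\mathcal D$ vanishes to exactly second order. So $x_1$ is constant up to $O(s^3)$ on this curve, and $\varphi_{ss}(z_*,s)$ also vanishes to exactly second order. The normal form theorem for such functions [13, Theorem 7.5.13] gives, after a $z$-dependent change of $s$,
$$\varphi=\mu_0(z)\pm\big(\tfrac14s^4-\tfrac12\mu_2(z)s^2-\mu_1(z)s\big),\qquad\mu_1(z_*)=\mu_2(z_*)=0 .$$
Therefore
$$\Sigma=\{s^3-\mu_2s-\mu_1=0\},\qquad\mathcal D=-e\,r,\qquad r:=\mu_2-3s^2,\tag{10}$$
with $e$ smooth and nonzero. Also $\partial_{x_1}\mu_1\ne0$, so we may regard $\mu_2$ as a function of $(t,\mu_1,x')$.

On $\Sigma\cap\{t=T^*\}$, with coordinates $(s,x')$, the function $\mathcal D$ has a nondegenerate minimum 0. By (10), $\mu_2$ vanishes there to second order and $\mu_1$ to third order. So $\mathcal D=e\,(3s^2-\mu_2(T^*,0,x'))$ up to third-order terms. It follows that $e>0$ and that $\mu_2(T^*,0,\cdot)$ has a nondegenerate maximum. The condition $\partial_t\mathcal D<0$ gives $\partial_t\mu_2>0$.

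Solve for $t$ as a function of $\mu=(\mu_1,\mu_2)$ and $x'$, and apply the Morse lemma with parameters. This gives space-time coordinates $(\mu,w)\in\mathbb R^2\times\mathbb R^{d-1}$, centred at $z_*$, in which
$$t=t_0(\mu)+\tfrac12|w|^2,\qquad\partial_{\mu_2}t_0>0.\tag{11}$$

On the set $\{27\mu_1^2\le4\mu_2^3\}$ we have $t-T^*\asymp\mu_2+|w|^2$. So its part with $t\le T$ shrinks to $z_*$ as $T\downarrow T^*$. By (H), compactness and the inverse function theorem, all zeros of $\mathcal D$ and all meetings of distinct rays before time $T$ involve only labels $(t,y)$ in our chart. Hence
$$U=\{27\mu_1^2<4\mu_2^3,\ t<T\}$$
is a three-ray region. Every point outside $\overline U$ with $t<T$ lies on at most one ray, and $\mathcal D>0$ there.

For $t<T$, the preimage of $\overline U$ in $\Sigma$ is $\{4\mu_2\ge3s^2\}$. The preimage of $\partial U$ is the null set $\{r=0\}\cup\{4\mu_2=3s^2\}$.

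### 6.2 The three waves

On $U$, let $s_1<s_2<s_3$ be the roots of $\Pi(s)=s^3-\mu_2s-\mu_1$. Put
$$\alpha=s_2-s_1,\qquad\beta=s_3-s_2,\qquad\ell=\alpha+\beta,\qquad\vartheta=\alpha/\ell .$$
These depend only on $\mu$. As a function on $U$, $r$ will mean its value $\alpha\beta$ at the middle root.

Since $\sum s_j=0$, the roots and $z$ are smooth functions of $(\alpha,\beta,w)$ in a full neighbourhood of 0. Call a function *regular* if it is smooth in $(\ell,\vartheta,w)$ near $\{0\}\times[0,1]\times\{0\}$.

**Momenta.** We have
$$dS_j=d\mu_0\mp\big(s_j\,d\mu_1+\tfrac12s_j^2\,d\mu_2\big).\tag{12}$$
Hence $p_2-p_1=\mp\alpha\mathbf k_1$ and $p_3-p_2=\mp\beta\mathbf k_3$, where $\mathbf k_i=\nabla\mu_1+\frac12(s_i+s_2)\nabla\mu_2$.

The spatial gradients $\nabla\mu_1,\nabla w_1,\dots,\nabla w_{d-1}$ form a basis, because $(t,\mu_1,w)$ are coordinates. Let $\nabla'$ denote the component of a spatial gradient orthogonal to $\nabla\mu_1$. Put
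$$\Gamma_{il}=\nabla'w_i\cdot\nabla'w_l,\qquad N=\sum_i w_i\nabla'w_i .$$
Then $\Gamma$ is positive definite and $|N|^2=w\cdot\Gamma w\asymp|w|^2$.

Applying $\nabla'$ to (11) gives $\nabla'\mu_2=-N/\partial_{\mu_2}t_0$. Also $\mathbf k_1\wedge\mathbf k_3=\frac\ell2\nabla\mu_1\wedge\nabla\mu_2$. In the notation of Section 5, it follows that $\eta$ is $\ell|N|$ times a positive regular function. The ratios $a/\vartheta$ and $b/(1-\vartheta)$ are regular and equal 1 at $\ell=0$. The momenta are non-collinear exactly on
$$U'=U\cap\{w\ne0\}.$$

**Amplitudes.** Let $G_j$ be the value at $(z,s_j)$ of the smooth positive function $G=\rho_0/e$ on $\Sigma$. Then $\rho_j=G_j/|\Pi'(s_j)|$, that is,
$$\rho_1=\frac{G_1}{\alpha\ell},\qquad\rho_2=\frac{G_2}{\alpha\beta},\qquad\rho_3=\frac{G_3}{\beta\ell}.$$
By Malgrange's division theorem [13, §7.5], any smooth function $f$ on $\Sigma$ has the form $f_0(z)+f_1(z)s+f_2(z)s^2$ with smooth coefficients. Lagrange interpolation gives $\sum_jf(z,s_j)/\Pi'(s_j)=f_2(z)$. Take $f=G$ and $f=GP$, and note that only $\Pi'(s_2)$ is negative. We obtain
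$$\rho=2\rho_2+\rho^\sharp,\qquad J=2\rho_2p_2+J^\sharp,\tag{13}$$
where $\rho^\sharp$ and $J^\sharp$ are smooth in a full neighbourhood of $z_*$. In particular $n_2=\rho^\sharp/2$, so
$$\frac{n_2}{\rho_2}=\ell^2\vartheta(1-\vartheta)\frac{\rho^\sharp}{2G_2},\qquad\frac{n_1}{\rho_2}=\vartheta\frac{G_3}{G_2}-\frac{n_2}{\rho_2},\qquad\frac{n_3}{\rho_2}=(1-\vartheta)\frac{G_1}{G_2}-\frac{n_2}{\rho_2}.$$
Thus $\nu$ is regular and equals $\nu^0$ at $\ell=0$. For $T$ close to $T^*$, Lemma 5 applies throughout $U'$ and gives
$$M=r^3\,\ell\,|N|^9\,\Psi,\tag{14}$$
where $\Psi$ is a smooth function of $(\ell,\vartheta,w,|N|)$, bounded above and away from zero. By Lemma 3(b), (14) also holds on $U\setminus U'$. In particular $M\le\rho/2$.

**Nonresonance.** By (13), $J-\rho p_2=J^\sharp-\rho^\sharp p_2$ is smooth in $(\alpha,\beta,w)$. Averaging (3) gives
$$\Omega_3=(p_1-p_2)\cdot(J-\rho p_2)-\tfrac\rho2|p_1-p_2|^2=-\frac\alpha\beta E_3,$$
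and similarly $\Omega_1=\frac\beta\alpha E_1$. Here $E_1$ and $E_3$ are smooth in $(\alpha,\beta,w)$ and equal $G|\nabla\mu_1|^2>0$ at the origin. Hence
$$\partial_\alpha\log|\Omega_3/\Omega_1|=2/\alpha+O(1)>0 .$$
So almost every point of $U$ is nonresonant.

### 6.3 The islands gain mass

Let $D=\partial_t+c\cdot\nabla$ on $U'$.

**Lemma 6.** *Trajectories of $c$ starting in $U'$ keep $\mu$ constant and remain in $U'$ until time $T$. The functions $M$ and $Mc$ are $C^1$ on $U$. Moreover $\gamma\asymp M/|w|^2>0$ on $U'$, and $\gamma=0$ on $U\setminus U'$.*

*Proof.* Since $c$ is equidistant from the $p_j$, we have $D(S_j-S_k)=0$. By (12), $D\mu=0$. By (11), $|w|$ increases along trajectories. This proves the first claim.

The point $c$ lies in the plane $\nabla\mu_0+\operatorname{span}(\nabla\mu_1,N)$. Let $c_0$ be the smooth field in $\nabla\mu_0+\mathbb R\nabla\mu_1$ with $(\partial_t+c_0\cdot\nabla)\mu_1=0$. Put $f=(\partial_t+c_0\cdot\nabla)w$. The relations $D\mu_1=0$ and $w\cdot Dw=1$ give
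$$c=c_0+(1-w\cdot f)\frac N{|N|^2},\qquad Dw=f+(1-w\cdot f)\frac{\Gamma w}{|N|^2}.\tag{15}$$
By (14) and (15), $M$ and $Mc$ are $C^1$ and are $O(|w|^8)$. So $\gamma=0$ where $w=0$.

The function $\gamma$ is the space-time divergence of $M(1,c)$. Write $dz=\mathsf j\,d\mu\,dw$, with $\mathsf j$ smooth and positive. In the coordinates $(\mu,w)$,
$$\gamma/M=\operatorname{div}_w(Dw)+Dw\cdot\partial_w\log(\mathsf jM).$$
We have $\partial_w|N|^2=2\Gamma w+O(|w|^2)$, while $r$, $\ell$ and $\vartheta$ do not depend on $w$. So
$$\operatorname{div}_w(Dw)=\frac{\operatorname{tr}\Gamma}{|N|^2}-\frac{2|\Gamma w|^2}{|N|^4}+O(|w|^{-1}),\qquad\partial_w\log(\mathsf jM)=\frac{9\,\Gamma w}{|N|^2}+O(1).$$
Therefore
$$\frac\gamma M=\frac{\operatorname{tr}\Gamma}{|N|^2}+\frac{7|\Gamma w|^2}{|N|^4}+O(|w|^{-1})\asymp|w|^{-2}.\qquad∎$$

This proves the assertions about $v$ and $\lambda$ in Theorem 1.

### 6.4 Free motion across the caustic

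The velocity jumps at $\partial U$, so uniqueness of the free motion needs an argument. We remove the singularity by following the label of the middle ray. Let $t_{\rm in}(y)$ be the first time at which the ray from $y$ meets $\overline U$, or $\infty$ if it does not.

**Lemma 7.** *Theorem 1(a) holds, and $Z(t,\cdot)$ is injective for $t<T$. Along $Z$, the function $r$ increases strictly after time $t_{\rm in}$.*

*Moreover, suppose a continuous path starting at $y$ at time 0 follows rays while outside $\overline U$, solves $\dot x=v$ while in $U$, and spends zero time in $\partial U$. Then it coincides with $Z(\cdot,y)$.*

*Proof.* The projection maps the closed middle sheet $\{r\ge0\}\subset\Sigma$ homeomorphically onto $\overline U$, for $t<T$. Write a path in $U$ as $x=Q(t,y(t))$ on this sheet. By (1) and (13), the equation $\dot x=v$ becomes
$$\dot y=W(t,y):=\frac{\operatorname{adj}(\partial_yQ)\,\big[J^\sharp-\rho^\sharp P-M(c-P)\big]}{-2\rho_0+\mathcal D\,(\rho^\sharp-M)}.\tag{16}$$
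The denominator is bounded away from zero. Every ingredient except $M$ and $Mc$ is smooth on $\Sigma$.

In the coordinates $(s,r,w)$ on $\Sigma$, we have $\ell=\sqrt{9s^2+4r}$ and $\vartheta=\frac12+\frac{3s}{2\ell}$ on the middle sheet. Their gradients are $O(1/r)$. The functions $|N|$ and $|N|^9c$ are Lipschitz. The factor $r^3$ in (14) therefore makes $M$ and $Mc$ Lipschitz up to $r=0$. So $W$ is bounded and Lipschitz, and it extends as such to a neighbourhood of the base point.

At the base point, (10) and (H) show that $dr$ is a positive multiple of $dt$, and $d(4\mu_2-3s^2)=4\,dr$. For $T$ close to $T^*$, this has two consequences.

1. The function $r$ increases strictly along solutions of (16). So exactly one solution enters $U$ from each point of $\partial U$ with $t<T$, and no solution leaves $U$ before time $T$.
2. The function $4\mu_2-3s^2$ increases strictly along rays. So a ray that meets $\overline U$ stays in it until time $T$.

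The first fact gives existence and uniqueness of $Z$.

For injectivity, note that a point $(t,Z(t,y))\in\overline U$ determines the entry point on $\partial U$, by backward uniqueness for (16). The entering ray satisfies $4\mu_2=3s^2$ there, so $s^3=4\mu_1$. This determines $y$. Outside $\overline U$, injectivity is clear.

Finally, consider a path as in the statement. An excursion from $\overline U$ would follow a ray leaving $\overline U$, which the second fact excludes. So after $t_{\rm in}$ the path lies in $U$ at almost every time. By the first fact it lies in $U$ at every such time. Hence it equals $Z(\cdot,y)$. ∎

## 7. Proof of Theorem 1(b) and (c)

Let $X$ be any limit process, and put $Y=X_0$. Apply Lemma 4 on $U$. By Section 6.2, (9) holds. Set $\chi_t=0$ when $z_t\notin U$, and define
$$\tau=\operatorname{ess\,inf}\{t:\chi_t=1\},$$
with $\tau=\infty$ if this set is null. Note that $\chi_t=1$ forces $z_t\in U'$.

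**Step 1. Capture is permanent.** Consider one of the two islands over $U'$. It has mass $M/2$. On it, let $q(z,\phi)\in[0,1)$ be the fraction of this mass enclosed by the orbit through $\phi$. Put $q=1$ outside the island.

The function $q$ is smooth on the punctured island, and it carries the measure $R\,d\phi$ there to $\frac M2\,dq$. First integrals restrict to functions of $q$ on the island.

Let $K$ be smooth on $[0,1]$, constant near 0, and zero near 1. Let $\zeta\in C_c^\infty(U')$. Then $F=\zeta K(q)$ is smooth, $B\cdot\nabla_\phi F=0$, and
$$\mathcal LF=R\,K(q)\,D\zeta+K(q)(\mathcal J-Rc)\cdot\nabla\zeta+\zeta K'(q)\,\mathcal Lq.\tag{17}$$
The middle term is centred, by Lemma 3(b). Integrate (17), using $\iint\mathcal LF=0$ and $\int M\,D\zeta\,dz=-\int\gamma\zeta\,dz$. Since $\zeta$ is arbitrary, for every $z\in U'$ we get
$$\int K'(q)\,\mathcal Lq\,d\phi=\frac\gamma2\int_0^1K(q)\,dq=-\frac\gamma M\int R\,qK'(q)\,d\phi .$$
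Here $K'$ is an arbitrary element of $C_c^\infty(0,1)$. Hence $\zeta K'(q)(\mathcal Lq+Rq\gamma/M)$ is centred. Applying Lemma 4(c), (d) to (17) yields, almost surely,
$$\langle K(q)\,D\zeta\rangle=\langle\zeta\,qK'(q)\,\gamma/M\rangle .$$

If $\zeta\ge0$ and $K'\le0$, the right side is nonpositive by Lemma 6. Let $K\uparrow1_{[0,1)}$ and add the contributions of the two islands. The vortices themselves carry no mass, by Lemma 4(a). We obtain
$$\int\chi_t\,(D\zeta)(z_t)\,dt\le0\qquad\text{for all }0\le\zeta\in C_c^\infty(U').\tag{18}$$
By separability, this holds almost surely for all such $\zeta$ at once.

Let $t_1$ be a Lebesgue point of $\chi$ with $\chi_{t_1}=1$. Let $\zeta_1$ solve $D\zeta_1=0$, where $\zeta_1(t_1,\cdot)$ is a bump function with values in $[0,1]$, with small support, and equal to 1 at $X_{t_1}$. By Lemma 6, we may use $\zeta=\zeta_0(t)\zeta_1$ in (18) for every nonnegative $\zeta_0\in C_c^\infty(t_1-\delta,T)$, if $\delta$ is small.

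It follows that $\chi_t\zeta_1(z_t)$ is essentially nondecreasing, so it equals 1 for a.e. $t>t_1$. Shrinking the bump shows that $X$ follows the trajectory of $c$ through $z_{t_1}$. Letting $t_1\downarrow\tau$, we conclude that
$$\chi_t=1_{\{t>\tau\}}\ \text{ for a.e. }t,\qquad z_t\in U'\ \text{ and }\ \dot X_t=c(z_t)\ \text{ for }\tau<t<T.\tag{19}$$
Since $\mu$ is constant on this part of the path, continuity gives $z_\tau\in U$ whenever $\tau<T$.

**Step 2. The motion before capture.** By (F2), the path $z_t$ stays in the closed set swept out by the rays. It spends zero time in $\partial U$, since the preimage of $\partial U$ in $\Sigma$ is null.

Near a point of a ray outside $\overline U$, (F3) holds with a single phase $S$. There $J^\varepsilon-\rho^\varepsilon\nabla S=O(\varepsilon)$, so (F1) gives $\dot X=\nabla S(t,X)$. Thus $X$ follows rays outside $\overline U$. In $U$, before time $\tau$, it solves $\dot X=v$ by (9). Lemma 7 gives
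$$X_t=Z(t,Y)\qquad\text{for }t\le\tau.\tag{20}$$
Since $z_\tau\in U$ when $\tau<T$, we also have $\tau>t_{\rm in}(Y)$ whenever $t_{\rm in}(Y)<T$.

**Step 3. The law of the capture time.** Let $\Lambda(t,y)=\mathbb P(\tau>t\mid Y=y)$, which is right-continuous in $t$. Combine (9), (19), (20) and the injectivity of $Z(t,\cdot)$. For a.e. $t$ and every Borel set $E\subset\{t_{\rm in}<t\}$,
$$\int_E\Lambda(t,y)\rho_0(y)\,dy=\int_{Z(t,E)}(\rho-M)(t,x)\,dx.\tag{21}$$
On $U$, the definitions (1) give
$$\partial_t(\rho-M)+\operatorname{div}\big((\rho-M)v\big)=-\lambda(\rho-M).$$
Take $t_1<t_2$ in a countable dense set of times for which (21) holds. Liouville's formula for the $C^1$ flow of $v$ gives
$$\Lambda(t_2,y)=\Lambda(t_1,y)\exp\Big(-\int_{t_1}^{t_2}\lambda(t,Z(t,y))\,dt\Big)$$
for $\rho_0$-a.e. $y$ with $t_{\rm in}(y)<t_1$. As $t_1\downarrow t_{\rm in}(y)$, Step 2 gives $\Lambda(t_1,y)\to1$. Rays that do not reach $\overline U$ before time $T$ give $\tau=\infty$. This proves the formula for the law of $\tau$ in (b).

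Since $\lambda=0$ outside $U'$, capture almost surely takes place in $U'$, where $c$ is smooth. So (19) and (20) determine $X$ from $(Y,\tau)$. All limit processes therefore have the same law. With tightness, this proves (b).

**Step 4. Randomness.** Put $h=t-T^*$. By (9) and (19), $\mathbb P(\tau\le t)=\int M(t,x)\,dx$ for a.e. $t$. At fixed $t$, use the coordinates $(s,w)$ on the middle sheet, in which $dx\asymp r\,ds\,dw$. By (14),
$$\int M(t,x)\,dx\asymp\iint_{\{r>0\}}r^4\,\ell\,|w|^9\,ds\,dw .$$
By (11), on this domain $|s|$, $|w|$ and $\ell$ are $O(\sqrt h)$, and $r=O(h)$. Moreover $r\asymp\ell^2\asymp h$ when $|s|$ and $|w|$ are at most a small multiple of $\sqrt h$. So the integral is comparable to
$$h^{4}\,h^{1/2}\,h^{9/2}\,h^{d/2}=h^{9+d/2}.$$
Monotonicity extends this estimate of $\mathbb P(\tau\le t)$ to every $t\in(T^*,T)$.

Fix such a $t$. Then $\Lambda(t,y)<1$ on a set of positive $\rho_0$-measure, and $\Lambda(t,y)>0$ because $\lambda$ is bounded. Given $Y=y$ in this set, the law of $\tau$ has no atoms in $[0,T)$. Since $r$ depends only on $\mu$,
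$$r(t,X_t)=r\big(\tau\wedge t,\ Z(\tau\wedge t,y)\big).$$
By Lemma 7, the right side is a strictly increasing function of $\tau\wedge t$. So the conditional law of $X_t$ is an atom of mass $\Lambda(t,y)$ at $Z(t,y)$ plus an atomless part of mass $1-\Lambda(t,y)$.

If $X^{\varepsilon_n}(t,\cdot)$ converged in $\rho_0$-measure to a map $\Phi$, then (b) would give $X_t=\Phi(Y)$ almost surely. This contradicts the preceding paragraph and completes the proof. ∎

## References

1. V. I. Arnold, *Singularities of Caustics and Wave Fronts*, Kluwer, 1990.
2. V. I. Arnold, Topological and ergodic properties of closed 1-forms with incommensurable periods, *Funct. Anal. Appl.* 25 (1991).
3. K. Berndl, D. Dürr, S. Goldstein, G. Peruzzi, N. Zanghì, On the global existence of Bohmian mechanics, *Comm. Math. Phys.* 173 (1995).
4. S. Brandt, H. D. Dahmen, E. Gjonaj, T. Stroh, Quantile motion and tunneling, *Phys. Lett. A* 249 (1998).
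5. D. Dolgopyat, M. Freidlin, L. Koralov, Deterministic and stochastic perturbations of area preserving flows on a two-dimensional torus, *Ergodic Theory Dynam. Systems* 32 (2012).
6. D. Dolgopyat, L. Koralov, Averaging of Hamiltonian flows with an ergodic component, *Ann. Probab.* 36 (2008); arXiv:0901.2776.
7. J. J. Duistermaat, Oscillatory integrals, Lagrange immersions and unfolding of singularities, *Comm. Pure Appl. Math.* 27 (1974).
8. D. Dürr, S. Römer, On the classical limit of Bohmian mechanics for Hagedorn wave packets, *J. Funct. Anal.* 259 (2010).
9. W. E, Homogenization of linear and nonlinear transport equations, *Comm. Pure Appl. Math.* 45 (1992).
10. C. Efthymiopoulos, C. Kalapotharakos, G. Contopoulos, Origin of chaos near critical points of quantum flow, *Phys. Rev. E* 79 (2009); arXiv:0903.2655.
11. G. L. Eyink, T. D. Drivas, Quantum spontaneous stochasticity, arXiv:1509.04941.
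12. A. Figalli, C. Klein, P. Markowich, C. Sparber, WKB analysis of Bohmian dynamics, *Comm. Pure Appl. Math.* 67 (2014); arXiv:1202.3134.
13. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
14. P.-L. Lions, T. Paul, Sur les mesures de Wigner, *Rev. Mat. Iberoamericana* 9 (1993).
15. P. Markowich, T. Paul, C. Sparber, Bohmian measures and their classical limit, *J. Funct. Anal.* 259 (2010); arXiv:0911.2132.
16. P. Markowich, T. Paul, C. Sparber, On the dynamics of Bohmian measures, *Arch. Ration. Mech. Anal.* 205 (2012); arXiv:1011.5361.
17. V. P. Maslov, M. V. Fedoriuk, *Semi-Classical Approximation in Quantum Mechanics*, Reidel, 1981.
18. A. Neishtadt, Averaging method for systems with separatrix crossing, *Nonlinearity* 30 (2017); arXiv:1705.04347.
19. S. Teufel, R. Tumulka, Simple proof for global existence of Bohmian trajectories, *Comm. Math. Phys.* 258 (2005).
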